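\documentclass[12pt]{amsart}

\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{redlemma}[equation]{Reduction Lemma}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\newenvironment{pf}
{\noindent\textbf{Proof: }}
{\hfill\textbf{ Q.E.D.}\medskip}

\newcommand{\bC}{\mathbb{C}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}

\title[Planar Systems with Double or Triple Points]
{An Elementary Classification of Special Planar Systems
with Double or Triple Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
When do one point of arbitrary multiplicity
and $n$ general points of multiplicity $m\leq 3$
impose fewer conditions than expected on plane curves of degree $d$?
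Ciliberto and Miranda showed that a multiple $(-1)$-curve
is always responsible, and listed the cases.
We give a short and self-contained proof of their theorem.
It applies the diagram reduction of Dumnicki and Jarnicki
to a class of diagrams for which the whole induction
can be carried out by hand.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Let $p_0,p_1,\ldots,p_n$ be general points of the complex projective plane.
The \emph{quasi-homogeneous} system $\L=\L(d,m_0,n,m)$
consists of the curves of degree $d$
whose multiplicity is at least $m_0$ at $p_0$
and at least $m$ at the other $n$ points.
Write $\ell$ for its projective dimension,
so that $\ell=-1$ if it is empty.
A count of conditions gives the \emph{virtual dimension}
\[
v=\binom{d+2}{2}-\binom{m_0+1}{2}-n\binom{m+1}{2}-1,
\]
and the bound $\ell\geq\max\{-1,v\}$.
The system is \emph{special} when this inequality is strict.

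Ciliberto and Miranda \cite{cm} proved that for $m\leq3$
the special systems are exactly the $(-1)$-special ones,
as the Harbourne--Hirschowitz conjecture predicts, and they listed them.
Their argument combines a degeneration of the plane,
a transversality theorem,
a classification of quasi-homogeneous $(-1)$-curves,
and Cremona transformations.
The purpose of this article is to prove the same theorem without these tools.
To show that the list is complete we need only
Vandermonde's determinant, the semicontinuity of the rank of a matrix,
and one application of B\'ezout's theorem.

The case $m_0=0$ goes back to Hirschowitz \cite{hirschowitz};
other approaches to triple points are in
\cite{cm2}, \cite{dumitrescu}, and \cite{lenarcik}.
The theorem has been extended to Hirzebruch surfaces by Laface \cite{laface}.
The work closest to ours is that of
Dumnicki and Jarnicki \cite{dj} and Dumnicki \cite{dumnicki1,dumnicki2}.
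From them we take the diagrams, their reduction,
and the plan of reducing until finitely many cases are left;
our proof of the Reduction Lemma adapts
the sliding argument of Yang \cite{yang}.
These four papers reach higher multiplicities,
and \cite{dumnicki2} includes the present theorem,
but all of them settle their finitely many cases with the help of a computer.
What is added here is a class of diagrams,
suggested by the monotonicity properties noted in \cite{dumnicki1},
which makes this unnecessary for $m\leq 3$.
None of the cited results is assumed below.

Section 1 translates the problem into one about diagrams,
and Section 2 gives the rule for removing one multiple point.
Section 3 exhibits the special systems.
In Section 4 we see that there are no others with $m_0\geq d-m$.
Section 5 contains the induction which handles smaller $m_0$,
and the theorem is deduced in Section 6.

\section{Basic Facts on Diagrams}

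Fix $m\geq1$ and put $\mu=m(m+1)/2$.
A \emph{diagram} is a finite sequence $D=(c_0,c_1,\ldots)$
of non-negative integers, final zeros being ignored.
We identify it with the set of \emph{boxes} $(i,j)$ with $0\leq j<c_i$;
the box $(i,j)$ lies in column $i$ and row $j$,
and $|D|$ is the number of boxes.
Small diagrams are written as strings of digits,
so that $1221$ means $(1,2,2,1)$.

Let $V(D)$ be the span of the monomials $x^iy^j$ with $(i,j)\in D$.
Let $h_n(D)$ be the dimension of the vector space of those $f\in V(D)$
which have multiplicity at least $m$ at $n$ general points of $\bC^2$.
Any other choice of the points gives a space at least as large.
We call $D$ \emph{perfect} if $|D|=n\mu$ and $h_n(D)=0$ for some $n\geq0$.

For integers $d$ and $a\geq 0$ consider the diagram
\[
T(d,a)=\{(i,j) : 0\leq j\leq a,\ j\leq i\leq d\}.
\]
It is formed by the first $d+1$ columns of
$(1,2,\ldots,a,a+1,a+1,\ldots)$, and is empty if $d<0$.

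\begin{lemma}\label{dictionary}
Suppose that $a=d-m_0\geq0$, and let $T=T(d,a)$.
\begin{itemize}
\item[(a)] $\ell+1=h_n(T)$ and $v+1=|T|-n\mu$.
\item[(b)] If a perfect diagram with $n\mu$ boxes
contains $T$ or is contained in $T$, then $\L$ is non-special.
\end{itemize}
\end{lemma}

\begin{pf}
Take affine coordinates $X,Y$ with $p_0$ at infinity on the $Y$-axis.
The equations of degree at most $d$ with multiplicity $m_0$ at $p_0$
are spanned by the $X^{i-j}Y^j$ with $(i,j)\in T$.
The birational substitution $X=x$, $Y=xy$ now gives (a).

In (b), let $D$ be the perfect diagram.
If $T\subseteq D$, then $\L$ is empty.
If $D\subseteq T$, the $n\mu$ conditions are independent on $V(D)$,
and hence on $V(T)$.
\end{pf}

\section{The Reduction of a Diagram}

The \emph{reduction} $D'$ of $D$ is defined as follows.
For each $j<m$, delete the last $m-j$ boxes of row $j$
(all of them, if there are fewer).
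Then let the remaining boxes fall to the bottom of their columns.
We write $D\to D'$.

\begin{redlemma}\label{reduction}
$h_n(D)\leq h_{n-1}(D')$ for all $n\geq1$.
In particular, if $D'$ is perfect and $|D|=|D'|+\mu$, then $D$ is perfect.
\end{redlemma}

\begin{pf}
We use the following fact twice:
the span of $s$ distinct monomials $z^{e_1},\ldots,z^{e_s}$
maps isomorphically onto $\bC[z]/(z-1)^s$.
Indeed, the matrix of the map has entries $\binom{e_k}{b}$, $0\leq b<s$,
and its determinant is a nonzero multiple of
the Vandermonde determinant of the $e_k$.

Let $W\subseteq V(D)$ be the subspace
with multiplicity at least $m$ at the point $(1,0)$.
A polynomial $\sum_j g_j(x)y^j$ of $V(D)$ lies in $W$
exactly when $(x-1)^{m-j}$ divides $g_j$ for each $j<m$.
By the fact above, the coefficients at the undeleted boxes
can be chosen freely, and they determine the others.
So $W$ has a basis
\[
y^j(x^i+\text{higher powers of }x),
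\]
indexed by the undeleted boxes $(i,j)$.
Apply the fact again, to the monomials $y^j$
of the undeleted boxes in each column.
This yields a basis of $W$ of the form
\[
f_{ib}=x^i(y-1)^b+x^i(y-1)^{b+1}(\cdots)+x^{i+1}(\cdots),
\qquad (i,b)\in D'.
\]

Choose an integer $N$ greater than every $b$. Then
\[
t^{-Ni-b}f_{ib}(t^Nx,\,1+ty)
\]
is a polynomial in $t,x,y$, equal to $x^iy^b$ at $t=0$.
Impose multiplicity $m$ at $n-1$ fixed general points
on a linear combination of these polynomials.
For $t=0$ the space of solutions has dimension $h_{n-1}(D')$,
so for general $t$ it has at most this dimension.
For $t\neq0$ it is isomorphic to the subspace of $W$ with multiplicity $m$
at the images of the $n-1$ points under $(x,y)\mapsto(t^Nx,1+ty)$,
whose dimension is at least $h_n(D)$.
\end{pf}

\begin{example}\label{chains}
Each arrow below removes $\mu$ boxes, so all of these diagrams are perfect.
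\[
\begin{array}{ll}
m=2: & 123441\to12342\to1233\to1221\to12\to\emptyset,\\[2pt]
m=3: & 123456555\to123456432\to1234563\to123444\\
     & \qquad\to123321\to123\to\emptyset,\\[2pt]
m=3: & 354321\to354\to231\to\emptyset.
\end{array}
\]
\end{example}

We will need two more.

\begin{lemma}\label{twomore}
For $m=3$ the diagrams $123453$ and $12345663$ are perfect.
\end{lemma}

\begin{pf}
The substitution $f\mapsto x^5f(1/x,y)$
exchanges the first diagram with $354321$, which is perfect.

Suppose that $f=\sum f_i(y)x^i\in V(12345663)$
has five general triple points.
In the coordinates $X=x$, $Y=xy$ it has degree at most $7$.
As $15>14$, it is divisible by the equation
$q_0+q_1(y)x+q_2(y)x^2$ of the conic through the five points;
here $\deg q_1\leq 1$ and $\deg q_2=2$.
The quotient $g=\sum_{i\leq5}g_i(y)x^i$ has $\deg g_i\leq i$
and is singular at the five points. Now
\[
f_7=q_2g_5 \quad\text{and}\quad f_6=q_2g_4+q_1g_5
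\]
have degrees at most $2$ and $5$, so $g_5$ is constant and $\deg g_4\leq3$.
Thus $g\in V(123441)$, and $g=0$ because this diagram is perfect for $m=2$.
\end{pf}

\section{The $(-1)$-Special Systems}

The definition, the list, and the decompositions in this section
are those of \cite{cm}.
We only have to verify the entries of the list,
since its completeness will come out of the later sections.

We work on the blowup of the plane at $p_0,\ldots,p_n$,
where a class $\M$ has virtual dimension $v(\M)=\M\cdot(\M-K)/2$.
A \emph{$(-1)$-curve} is a smooth rational curve of self-intersection $-1$.

\begin{definition}
The system $\L$ is \emph{$(-1)$-special} if $\L=\M+\sum_jN_jA_j$,
where the $A_j$ are distinct $(-1)$-curves,
the integers $N_j=-\L\cdot A_j$ are positive and not all equal to $1$,
and the system $\M$ satisfies $v(\M)\geq0$
and $\M\cdot A\geq0$ for all $(-1)$-curves $A$.
\end{definition}

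\begin{lemma}\label{easy}
A $(-1)$-special system is special.
\end{lemma}

\begin{pf}
From $0\leq\M\cdot A_j=-\sum_{i\neq j}N_iA_i\cdot A_j$
we see that the $A_j$ are disjoint and that $\M\cdot A_j=0$.
Hence $v=v(\M)-\sum_j\binom{N_j}{2}<v(\M)$.
By Riemann--Roch, $\ell\geq\dim\M\geq v(\M)>\max\{-1,v\}$.
\end{pf}

General simple points impose independent conditions
on any linear system until it becomes empty,
since each of them can be chosen off the base locus.

\begin{lemma}\label{sections}
If $t\geq1$ and $n\leq 2t$, then on the blowup
the system $\L(t,t-1,n,1)$ contains a smooth rational curve.
\end{lemma}

\begin{pf}
The system has dimension $2t-n$, and by adding points we may assume $n=2t$.
A member consists of $s$ lines through $p_0$ and, if $s<t$,
an irreducible curve of degree $t-s$ with multiplicity $t-s-1$ at $p_0$.
These contain at most $s+2(t-s)$ of the $2t$ general points, so $s=0$.
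The proper transform is then a section
of the ruling by lines through $p_0$.
\end{pf}

In particular $\L(e,e-1,2e,1)$ consists of a $(-1)$-curve $C_e$.
Let $Q$ be the conic through $p_1,\ldots,p_5$,
and let $F$ be the sum of the $n$ lines $p_0p_i$.
The conic and the lines are also $(-1)$-curves.

\begin{proposition}\label{list}
The following systems, in which $m\in\{2,3\}$ and $e,n\geq1$,
are $(-1)$-special and have the dimension shown.
{\small
\[
\begin{array}{llll}
\L & \sum N_jA_j & \M & \ell\\ \hline
\L(2m,0,5,m) & mQ & 0 & 0\\
\L(me,me-m,2e,m) & mC_e & 0 & 0\\
\L(d,d,n,m),\ d\geq nm & mF & \L(d-nm,d-nm,n,0) & d-nm\\
\L(4,0,2,3) & 2C_1 & \L(2,0,2,1) & 3\\
\L(6,2,4,3) & 2C_2 & \L(2,0,4,1) & 1\\
\L(3e+1,3e-2,2e,3) & 2C_e & \L(e+1,e,2e,1) & 2\\
\L(4e,4e-2,2e,3) & 2C_e+F & 0 & 0\\
\L(5e,5e-1,2e,3) & C_e+2F & 0 & 0\\
\L(d,d-1,n,3),\ 2d>5n & 2F & \L(d-2n,d-2n-1,n,1) & 2d-5n
\end{array}
\]}
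\end{proposition}

\begin{pf}
In each row the $A_j$ have intersection number zero
with one another and with $\M$, so $\L\cdot A_j=-N_j$.
Therefore $\sum N_jA_j$ is a fixed divisor and $\ell=\dim\M$.
Away from $p_0$ only simple points are imposed on $\M$,
so $\dim\M=v(\M)$ is the number in the last column.
Finally, $\M$ is a non-negative multiple of an irreducible curve
of non-negative self-intersection:
a line through $p_0$, a conic, or a curve from Lemma \ref{sections}.
Hence it meets no curve negatively.
\end{pf}

\section{The Case of Large $m_0$}

When $a=d-m_0$ is at most $m$, the reductions of $T(d,a)$ repeat
with period two. (An instance with $m=6$ is computed in \cite{dj}.)

\begin{lemma}\label{period}
If $0\leq a\leq m$, then $T(d,a)''=T(d-2m+a,a)$.
If moreover $d<m$, then $T(d,a)'$ is empty.
\end{lemma}

\begin{pf}
The first deletion leaves the boxes with
$0\leq j\leq a$ and $j\leq i\leq j+d-m$.
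If $d<m$ there are none, and both claims hold.
Otherwise column $i$, for $0\leq i\leq d-m+a$, retains
$1+\min\{i,\,a,\,d-m,\,d-m+a-i\}$ boxes.
Hence $T(d,a)'$ is given by
\[
0\leq j\leq\min\{a,d-m\},\qquad j\leq i\leq d-m+a-j.
\]
The second deletion changes the last bound to $i\leq d-2m+a$,
which makes the condition $j\leq d-m$ redundant.
\end{pf}

\begin{proposition}\label{large}
If $m\in\{2,3\}$, $d-m\leq m_0\leq d$, and $\L$ is special,
then $\L$ appears in Proposition \ref{list}.
\end{proposition}

\begin{pf}
Clearly $n\geq1$. Write $n=2e+\epsilon$ with $\epsilon\in\{0,1\}$,
and put $a=d-m_0$ and $t=d-e(2m-a)$.
By Lemmas \ref{reduction} and \ref{period},
\begin{equation}\label{bound}
0<\ell+1\leq h_\epsilon(T(t,a)).
\end{equation}
Thus $t\geq0$, and $t\geq m$ if $\epsilon=1$.
In both cases $2d\geq n(2m-a)$.
For $a=0$ this says that $d\geq nm$,
and for $(m,a)=(3,1)$ that $2d\geq5n$;
these systems are on the list.

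In the remaining cases $a$ is $m-1$ or $m$, so that $(a+1)(2m-a)=2\mu$.
Suppose that $t\geq a-1$.
Comparing the $a+1$ rows gives $|T(t,a)|=|T(d,a)|-2e\mu$.
If $\epsilon=1$, one more reduction removes exactly $\mu$ boxes,
because $t\geq m$.
So (\ref{bound}) gives $\ell\leq v$, a contradiction.

Therefore $0\leq t\leq a-2$ and $\epsilon=0$,
and $(m,a,t)$ is one of $(2,2,0)$, $(3,3,0)$, $(3,3,1)$, $(3,2,0)$.
These are the systems $\L(me,me-m,2e,m)$,
$\L(3e+1,3e-2,2e,3)$, and $\L(4e,4e-2,2e,3)$.
\end{pf}

\section{Tame Diagrams}

Throughout this section $m$ is $2$ or $3$.

\begin{definition}
A diagram $D$ is \emph{tame} if $\mu$ divides $|D|$,
if $D$ does not end in $(2,1)$, and if
\[
D=(1,2,\ldots,k,\ldots,k,b_1,\ldots,b_s)
\]
with $k\geq m+2$ and $k>b_1>\cdots>b_s>0$.
Here $k$ occurs at least once, and $s\geq0$.
\end{definition}

Call $c_i-c_{i-1}$ the \emph{jump} at column $i$.
The shape required is that the jumps at the nonempty columns
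are first $1$, then $0$, and then negative.

\begin{lemma}\label{closed}
Let $D$ be tame, with at least $2m+2$ columns.
Then $D'$ is tame, $|D'|=|D|-\mu$,
and the last jump of $D'$ is not positive.
\end{lemma}

\begin{pf}
Let $D$ end in $(\alpha,\beta,\gamma)$; tameness gives $\alpha,\beta\geq3$.
Reduction subtracts the following numbers from the last $m$ columns:
\begin{equation}\label{rule}
\begin{array}{c|ccc}
 & \gamma\geq3 & \gamma=2 & \gamma=1\\ \hline
m=2 & (1,2) & (1,2) & (2,1)\\
m=3 & (1,2,3) & (1,3,2) & (2,3,1)
\end{array}
\end{equation}
So $\mu$ boxes are removed, and the first $m+2$ columns are untouched.
Of the last $m$ columns the first survives,
and those which disappear are at the end.
At each of the survivors the jump drops by $1$ or $2$,
and is then at most $0$.

The shape can thus fail only if one of these new jumps is $0$
and comes after a negative jump.
This $0$ was a $1$ in $D$, so all earlier jumps were $1$,
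and one of them has dropped by $2$.
In (\ref{rule}) a drop of $2$ precedes a drop of $1$
only if $m=3$ and $\gamma=1$.
But then $D=(1,2,\ldots,k,1)$,
and $|D|=k(k+1)/2+1$ is not divisible by $3$.

If $D'$ ended in $(2,1)$, its last column would have had
a non-negative jump in $D$, and hence at least $m+2$ boxes.
This is impossible, since it has lost at most $m$.
\end{pf}

\begin{proposition}\label{tame}
Every tame diagram is perfect, with the possible exception of
$12345$ when $m=2$, and of
\[
1234554,\quad 12345672,\quad 123455532,\quad 1234567431,\quad 1234555551
\]
when $m=3$.
\end{proposition}

\begin{pf}
We use induction on $|D|$.
The tame diagrams with at most $2m+1$ columns are
$12342$ and $12345$ for $m=2$,
and $123453$, $1234563$, and $1234554$ for $m=3$.
Those which are not exceptions are perfect
by Example \ref{chains} and Lemma \ref{twomore}.

If $D$ has more columns, then $D'$ is tame by Lemma \ref{closed},
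and the Reduction Lemma shows that $D$ is perfect
unless $D'$ is one of the exceptions.
For $m=2$ this cannot happen, as the last jump of $12345$ is positive.
For $m=3$ we read (\ref{rule}) backwards.
It shows that $D$ arises by adding to $D'$ one of the six strings
at the top of the table below, starting at the third column from the end.
The table gives the resulting endings,
which are in boldface when $D$ is tame.
\[
\begin{array}{r|cccccc}
D' & 123 & 0123 & 0132 & 0231 & 00132 & 00231\\ \hline
1234\;554 & 677 & \mathbf{5663} & \mathbf{5672} & 5771
 & \mathbf{55532} & 55631\\
12345\;672 & 795 & 6843 & 6852 & 6951 & 67332 & \mathbf{67431}\\
123455\;532 & 655 & 5443 & 5452 & \mathbf{5551} & 53332 & 53431\\
1234567\;431 & 554 & 4433 & 4442 & 4541 & 43232 & 43331\\
1234555\;551 & 674 & 5633 & 5642 & 5741 & 55232 & 55331
\end{array}
\]
So either $D$ is itself an exception,
or $D=12345663$, which is perfect by Lemma \ref{twomore}.
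\end{pf}

\section{The Classification for $m\leq3$}

\begin{theorem}[Ciliberto--Miranda]
For a system $\L=\L(d,m_0,n,m)$ with $m\leq3$, the following are equivalent:
\begin{itemize}
\item[(a)] $\L$ is special;
\item[(b)] $\L$ is $(-1)$-special;
\item[(c)] $\L$ appears in Proposition \ref{list}.
\end{itemize}
\end{theorem}

\begin{pf}
By Proposition \ref{list} and Lemma \ref{easy},
it remains to show that (a) implies (c).
If $m\leq1$, or if $m_0>d$, then $\L$ is non-special.
In view of Proposition \ref{large} we may therefore assume that
$m\in\{2,3\}$ and $a=d-m_0\geq m+1$. Put $T=T(d,a)$.

Let $S$ consist of the first $n\mu$ boxes of
$(1,2,\ldots,a,a+1,a+1,\ldots)$,
the columns being filled one after another from the bottom.
Then $S\subseteq T$ or $T\subseteq S$,
so by Lemma \ref{dictionary}(b) the system is non-special if $S$ is perfect.

If $S$ contains $(1,2,\ldots,m+2)$ then it is tame,
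with at most one negative jump.
If it does not, then either $n=2$,
or $S$ is one of the perfect diagrams
$\emptyset$, $12$, $1233$ (for $m=2$) and $\emptyset$, $123$ (for $m=3$).
By Proposition \ref{tame}, then, $S$ is perfect unless $n=2$
or $S$ is $12345$, $1234554$, $12345672$, or $1234555551$.
In these cases we compare $T$ with another diagram having $n\mu$ boxes,
which is perfect by Example \ref{chains} or Proposition \ref{tame}.
\[
\begin{array}{ccc|ll|c}
m & n & a & \multicolumn{2}{c|}{\text{comparison}} & \text{not covered}\\
\hline
2 & 2 & \geq3 & 1221\subseteq T & & \\ \hline
2 & 5 & \geq4 & 123441\subseteq T & \text{if } d\geq5 & \L(4,0,5,2)\\ \hline
3 & 2 & \geq4 & 123321\subseteq T & \text{if } d\geq5 & \L(4,0,2,3)\\ \hline
3 & 4 & 4 & T\subseteq1234563 & \text{if } d\leq5 & \L(6,2,4,3)\\
  &   &   & 12345531\subseteq T & \text{if } d\geq7 & \\ \hline
3 & 5 & \geq6 & 12345663\subseteq T & \text{if } d\geq7 & \L(6,0,5,3)\\ \hline
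3 & 6 & 4 & T\subseteq123456555 & \text{if } d\leq8 & \\
  &   &   & 1234555542\subseteq T & \text{if } d\geq9 &
\end{array}
\]
Since $d\geq a$, only the four systems in the last column can be special,
and all four appear in Proposition \ref{list}.
\end{pf}

\end{document}
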